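# The Optimal Confirmation Latency of Nakamoto Consensus: A Sequential Testing Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** A client of a proof-of-work longest-chain protocol must decide when to accept a transaction. Honest miners find blocks at rate $h$. An adversary finds them at rate $a$ and can delay every message by up to $\Delta$. The client may use any stopping rule, provided that no attack reverses an accepted transaction with probability above $\varepsilon$. We determine the least expected latency throughout the security region $a<g:=h/(1+h\Delta)$. Against the worst adversary it is
$$\frac{\log(1/\varepsilon)}{g\log(g/a)-g+a}+O(\log\log(1/\varepsilon)).$$
Waiting for a fixed depth or a fixed time gives a strictly larger leading constant. We also find the optimal constant in fault-free networks, where it can be much smaller. One rule, based on an averaged likelihood ratio, attains all these constants at once. The worst-case constant is unchanged if the adversary knows all future mining times, and in the Poisson model of proof of stake.

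## I. Introduction

In Nakamoto consensus [1], a transaction becomes harder to reverse as blocks accumulate above it. Its recipient, whom we call the client, must trade waiting time against the probability of a reversal. Arbitrarily small reversal probabilities are attainable when $a<g$, and not when $a>g$ [2], [3].

Inside this region, quantitative work has concentrated on two rules: wait for $k$ blocks, or wait for $T$ units of time. Rules that combine the clock with the block count are known to do better. This leaves a basic question open: **what is the least latency that any safe rule can achieve?** We answer it by treating confirmation as a sequential test in which the adversary influences the observations.

### A. Remarks on the model assumptions

1. *Rates.* The client knows $h$, $a$ and $\Delta$. Section VI explains why absolute rates are needed to improve on the depth rule.
2. *Expected latency.* The client waits longer when the evidence is poor. The safety requirement is never relaxed.
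3. *Pre-mining.* The adversary may prepare for arbitrarily long, but it does not choose when the transaction is issued. See [9] for why this restriction is needed.

### B. Results and methodology

*Converse:* The adversary splits its power between imitating honest miners and building a hidden chain. After a change of mining rates, the client cannot distinguish this attack from a fault-free network. The cost of the change of measure, plus the cost of catching up later, bounds the rate at which any client can gain confidence.

*Achievability:* For each possible fork point, the client computes how unlikely the mining processes must have been for a successful fork to start there. It averages over the unknown tilts of the rates, minimises over fork points, and compares the result with a fixed threshold.

### C. Closely related prior works

Li, Guo and Ren [4] bound the security of confirmation by time. Guo and Ren [5], Gaži, Ren and Russell [6], and Doger and Ulukus [7] give explicit bounds for confirmation by depth. Cao and Guo [8] treat both rules over the whole security region. The lower bounds in these works concern the rule being analysed, and their upper and lower bounds do not coincide for $\Delta>0$.

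Sompolinsky and Zohar [10] propose a time-dependent acceptance policy that is faster than counting blocks. Timing information is also used in [11], [12]. We know of no earlier lower bound that covers all rules, and of no rule previously shown to be optimal.

We borrow pacers and credible chains from [4], [5], [8]. Lemma 12 is a version of the Nakamoto block of [2], for which we give a self-contained proof. Averaging likelihood ratios over a prior is due to Wald [13] and Robbins [14]. Prabhu et al. [15] use such an average, minimised over alternatives, with a fixed threshold.

### D. Our contributions

- We give lower bounds for every confirmation rule, and one rule that meets them (Theorem 7).
- We show that depth and deadline rules are strictly suboptimal for all parameters in the security region (Corollary 6).
- We extend the result to two stronger classes of adversaries (Corollary 11).

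### E. Organisation of the paper

Section II collects preliminaries and Section III gives the model. Section IV contains the converse. Section V describes the rule and states the main result. Section VI gives numerical values. The longer proofs are in the appendices.

## II. Preliminaries: Poisson races

Let $H$ and $A$ be independent Poisson processes on $\mathbb R$ with rates $h$ and $a$. We write $H(s,t]$ for the number of points in $(s,t]$. Assume throughout that $\Delta\ge0$ and $0<a<g$. Put
$$d(u\|v)=u\log\frac uv-u+v,\qquad \psi(\theta)=a(e^\theta-1),\qquad \theta_0=\log\frac ga,$$
$$D=d(g\|a)=\theta_0g-\psi(\theta_0),\qquad L=\log(1/\varepsilon).$$

Given a starting time $v_0$, let $u_k$ be the first point of $H$ after $v_{k-1}$, and let $v_k=u_k+\Delta$. We call $u_k$ the $k$th *pacer* and $(v_{k-1},v_k]$ the $k$th *cycle*. The cycles are i.i.d., with mean length $1/g$. Among subsets of $H\cap(v_0,t]$ whose gaps exceed $\Delta$, the pacers form a largest one.

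Let $X_0=0$ and $X_k=A(v_0,v_k]-k$. This is a random walk, and for $\psi(\theta)<h$,
$$\mathbb E e^{\theta X_1}=e^{-\theta+\Delta\psi(\theta)}\frac{h}{h-\psi(\theta)}.\tag{1}$$
The right side is strictly convex, equals $1$ at $\theta=0$ with slope $a/g-1<0$, and diverges as $\psi(\theta)\uparrow h$. So it equals $1$ at a unique $\theta^*>0$. For $\Delta=0$ we have $\theta^*=\log(h/a)$.

**Lemma 1.** The following hold.

1. There is $g_1<g$ such that $a\theta<\psi(\theta)\le g_1\theta$ for $0<\theta\le\theta^*$.
2. $\theta_0\le\theta^*$.
3. There is $c_0>0$ such that $c_0e^{-\theta^*x}\le \mathbb P(\sup_{k\ge1}X_k\ge x)\le e^{-\theta^*x}$ for all $x\ge0$.

*Proof.* Strict Jensen's inequality for the cycle length gives $1=\mathbb Ee^{\theta^*X_1}>e^{-\theta^*+\psi(\theta^*)/g}$. Since $\psi(\theta)/\theta$ increases from $a$, we can take $g_1=\psi(\theta^*)/\theta^*$.

For part 2, let $p=g\Delta<1$ and $\rho=a/g$. By concavity of the logarithm, the logarithm of (1) at $\theta_0$ is
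$$p(1-\rho)-\log(1-p+p/\rho)\le p(1-\rho)-p\log(1/\rho)\le0.$$

In part 3, the upper bound is the maximal inequality for the martingale $e^{\theta^*X_k}$. The lower bound is the Cramér–Lundberg estimate [16, Sec. XII.5]. It applies because $\mathbb E[X_1e^{\theta^*X_1}]$ is finite. ∎

Let $N$ count the pacers built forwards from time $0$, together with the mirror-image sequence built backwards from time $-\Delta$. Any two points of $N$ are more than $\Delta$ apart.

We use one standard consequence of the Chernoff bound.

**(T)** If $R(t)$ counts a Poisson process or a sequence of pacers of rate $\rho$, then $\sup_{t\ge0}(|R(t)-\rho t|-\eta t)$ has an exponential tail for every $\eta>0$.

## III. Problem model, examples, and preview of the main result

### A. Problem model

The genesis block is known to everyone at time $-S$, where $S\ge0$ is arbitrary. It counts as honest. Afterwards, honest blocks are mined at the points of $H$, each by a different miner. At each point of $A$, the adversary may attach one block to any existing block. The height of a block $b$ is written $|b|$. The *subtree* of a block consists of the block and its descendants.

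Each honest node has a growing *view*, closed under taking ancestors, and holds a longest chain in that view. An honest miner extends the chain it holds, and the new block enters its view at once. A block that is in one honest view at time $t$ is in every honest view at time $t+\Delta$. Subject to this, the adversary controls deliveries and breaks ties. It may randomise and it sees the whole past.

A transaction tx is announced at time $0$. Every later honest block includes tx unless an ancestor does. Later adversarial blocks may include it.

The client is an honest node that does not mine. It sees the blocks in its view and their arrival times $r_b$, but not who mined them. A *confirmation rule* is a possibly randomised stopping time $\tau\ge0$ of the client's record, together with a block $B$ in the client's view at time $\tau$ that includes tx.

A *violation* occurs if $\tau<\infty$ and, at some time $t\ge\tau$, some honest node holds a chain without $B$. Let $\Pi(\varepsilon)$ be the set of rules whose violation probability is at most $\varepsilon$ for every $S$ and every adversary. The attacks in our converse make *all* honest nodes adopt a chain without tx, so the converse also holds under that weaker safety requirement.

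### B. Chain growth

Let $m(t)$ be the greatest height that was in some honest view strictly before $t-\Delta$. Let $\ell(t)$ be the greatest height in the client's view strictly before $t$. Either is $0$ if there is no such block. Then
$$m(t)\le\ell(t)\le m(t+\Delta).\tag{2}$$
A chain is *$t$-credible* if its blocks were mined by time $t$ and its height is at least $m(t)$. A chain held by an honest node at time $t$ is $t$-credible. So is the parent chain of an honest block mined at time $t$.

**Lemma 2.** If honest blocks are mined at times $t_1<\dots<t_n$ with gaps exceeding $\Delta$, and $t>t_n+\Delta$, then $m(t)\ge m(t_1)+n$. In particular, if $b$ is in an honest view at time $s$ and $t>s+\Delta$, then
$$m(t)\ge|b|+N(s,t]-2.$$

*Proof.* The block mined at $t_i$ has height at least $m(t_i)+1$, and $m$ is at least this height after time $t_i+\Delta$. For the second claim, use the points of $N$ in $(s+\Delta,t-\Delta)$. This omits at most two points of $N$ in $(s,t]$. ∎

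### C. Examples

*Fault-free networks.* In the network $\mathcal E(\lambda,\delta)$, blocks are mined at total rate $\lambda$, all according to the protocol. Each block reaches the other nodes exactly $\delta\le\Delta$ after it is mined. Ties favour the block mined first. We write $\mathbb P^{\lambda,\delta}$ and $\mathbb E^{\lambda,\delta}$ for this network.

Here the pacers built from the genesis with parameters $(\lambda,\delta)$ form a chain. Every other block is a leaf at the height of the pacer of its cycle. The chain grows at rate
$$\gamma=\frac{\lambda}{1+\lambda\delta}.$$
If $h\le\lambda\le h+a$, the adversary can produce this network. It uses each point of $A$ as an honest miner would, with probability $(\lambda-h)/a$, and discards the rest. In $\mathcal E(h,\Delta)$ it publishes nothing and delays every block maximally.

*Standard rules.* The *depth rule* confirms when the block including tx has $k-1$ successors on the client's chain. The *deadline rule* confirms at the first time $t\ge T$ at which the client's chain includes tx.

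### D. Preview of the main result

Let $\mathcal K=\{(\theta,\varphi):0\le\varphi\le\theta\le\theta^*\}$. For $h\le\lambda\le h+a$ and $0\le\delta\le\Delta$, define
$$J(\lambda,\gamma)=\max_{\mathcal K}f,\qquad f(\theta,\varphi)=\theta\gamma+\varphi\lambda-\psi(\theta)-h(e^\varphi-1).\tag{3}$$
Since $\gamma\ge g$, Lemma 1 gives $J(\lambda,\gamma)\ge f(\theta_0,0)\ge D$. Also $J(h,g)=D$. We will show that the optimal latency is asymptotic to $L/J(\lambda,\gamma)$ in $\mathcal E(\lambda,\delta)$, and to $L/D$ against the worst adversary.

## IV. The converse (lower bounds on latency)

**Proposition 3.** Let $\lambda>0$ and $0\le\delta\le\Delta$. Suppose that $h\le\lambda\le h+a$ or that $S=0$. Take $0<x\le\lambda$ and $0\le y\le\gamma$ with $z:=\lambda-x+y>0$, and put
$$I=d(x\|h)+d(z\|a)+\theta^*(\gamma-y).\tag{4}$$
For every $\eta>0$, we have $\mathbb P^{\lambda,\delta}(\tau\le L/(I+\eta))\to0$ as $\varepsilon\to0$. The convergence is uniform over $\Pi(\varepsilon)$ and over the permitted $S$.

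*Proof.* See Appendix A. ∎

*Interpretation of (4).* Honest miners supply rate $x$ of the visible blocks. The adversary supplies the remaining $\lambda-x$ and hides a further $y$. It must later recover a deficit of $\gamma-y$ per unit time, at a cost of $\theta^*$ per block.

**Corollary 4.** For $h\le\lambda\le h+a$ and $0\le\delta\le\Delta$, every rule in $\Pi(\varepsilon)$ satisfies $\mathbb E^{\lambda,\delta}\tau\ge(1-o(1))L/J(\lambda,\gamma)$, uniformly in $S$.

*Proof.* It suffices to find $x,y$ with $I=J$. Let $(\theta,\varphi)$ maximise (3). Since $J>0$, we have $\theta>0$. Let $\mu_0,\mu_1,\mu_2\ge0$ be the Karush–Kuhn–Tucker multipliers of the constraints $\varphi\ge0$, $\varphi\le\theta$ and $\theta\le\theta^*$. Then
$$he^\varphi=\lambda+\mu_0-\mu_1,\qquad ae^\theta=\gamma+\mu_1-\mu_2.$$
If $\mu_0>0$, then $\varphi=0$ and $\mu_1=0$, which contradicts $\lambda\ge h$. So $\mu_0=0$.

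Take $x=he^\varphi=\lambda-\mu_1$ and $y=\gamma-\mu_2$, so that $z=ae^\theta$. If $\mu_1=0$, then $y=z>0$. Otherwise $\varphi=\theta$ and $y=(h+a)e^\theta-\lambda\ge0$. Substituting into (4) and using complementary slackness,
$$I=f(\theta,\varphi)+\mu_1(\theta-\varphi)+\mu_2(\theta^*-\theta)=J.\qquad∎$$

In the slowest network the bound can be sharpened.

**Proposition 5.** There is $C=C(h,a,\Delta)$ such that, for $\varepsilon\le e^{-2}$ and every $S$, every rule in $\Pi(\varepsilon)$ satisfies $\mathbb E^{h,\Delta}\tau\ge L/D-C\log L$.

*Proof.* See Appendix B. ∎

**Corollary 6.** For $x>0$, put $g(x)=x/(1+x\Delta)$ and $I(x)=d(x\|h)+d(g(x)\|a)$. Deadline and depth rules in $\Pi(\varepsilon)$ must satisfy, respectively,
$$T\ge(1-o(1))\frac{L}{I(x)},\qquad k\ge(1-o(1))\frac{Lg(x)}{I(x)}.$$
Hence there is $\kappa>0$ such that both have $\mathbb E^{h,\Delta}\tau\ge(1+\kappa)L/D$ for small $\varepsilon$.

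*Proof.* Apply Proposition 3 with $S=0$, $\lambda=x$, $\delta=\Delta$ and $y=g(x)$. In $\mathcal E(x,\Delta)$, the two rules stop at times asymptotic to $T$ and $k/g(x)$. This gives the two bounds.

In $\mathcal E(h,\Delta)$, their expected latencies are asymptotic to $T$ and $k/g$. At $x=h$ both bounds therefore give $L/D$. At that point, $I(x)$ has derivative $\theta_0g'(h)>0$ and $I(x)/g(x)$ has derivative $g'(h)(g-a)/g^2>0$. Take $x$ slightly below $h$. ∎

## V. An averaged likelihood ratio rule

### A. The statistic

Give $\mathcal K$ the prior $\pi$ that puts mass $1/2$ at $(\theta_0,0)$ and spreads mass $1/2$ uniformly. For $j\in\mathbb Z$, let $w_j=1/(3(1+|j|)^2)$, so that $\sum_jw_j<1$. Define
$$c_j(t;\theta,\varphi)=\psi(\theta)(t-j)+(e^\varphi-1)(ht+aj^+).$$

Fix an integer time $t\ge0$ and a block $B$ in the client's view that includes tx. Let $V$ be the number of blocks of the subtree of $B$ in that view. For each block $b$ in the view but outside that subtree, including the ancestors of $B$, put
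$$j=\lfloor r_b-\Delta\rfloor,\qquad U=\ell(t-2\Delta)-|b|,$$
$$Z_{B,b}(t)=\log\Big(w_j\int e^{\theta U+\varphi V-c_j(t;\theta,\varphi)}\,\pi(d\theta,d\varphi)\Big).\tag{5}$$

A fork that continues from $b$ must gain $U$ blocks. The term in $V$ records that work spent on the subtree of $B$ cannot also have been spent on the fork.

### B. The rule

> **Rule $R(\varepsilon)$.** At each time $t=0,1,2,\dots$, check whether some $B$ satisfies
> $$\min_bZ_{B,b}(t)\ge L+\theta^*.$$
> If so, stop and confirm one such $B$.

The rule does not use $\lambda$, $\delta$ or $S$.

### C. Main result

**Theorem 7.** Let $0<a<h/(1+h\Delta)$. Then $R(\varepsilon)\in\Pi(\varepsilon)$, and the following hold.

(a) There is $C=C(h,a,\Delta)$ such that, for every $S$ and every $\varepsilon\le e^{-2}$,
$$\frac LD-C\log L\ \le\ \inf_{\Pi(\varepsilon)}\ \sup_{\text{adversaries}}\mathbb E\tau\ \le\ \frac LD+C.$$
The rule $R(\varepsilon)$ attains the upper bound.

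(b) For every $h\le\lambda\le h+a$ and $0\le\delta\le\Delta$, uniformly in $S$,
$$\lim_{\varepsilon\to0}\ \inf_{\Pi(\varepsilon)}\frac{\mathbb E^{\lambda,\delta}\tau}{L}=\lim_{\varepsilon\to0}\frac{\mathbb E^{\lambda,\delta}\tau(R(\varepsilon))}{L}=\frac1{J(\lambda,\gamma)}.$$

*Proof.* The lower bounds are Proposition 5 and Corollary 4. The remaining claims are the next three propositions.

**Proposition 8 (Safety).** $R(\varepsilon)\in\Pi(\varepsilon)$.

On a violation, the statistic is dominated by a martingale times a factor determined by future mining. See Appendix C.

**Proposition 9 (Latency under attack).** For every $S$ and every adversary, $\mathbb E\tau(R(\varepsilon))\le L/D+C$.

After a time of bounded mean, all honest miners work above one block. From then on, the adversary can lower the statistic only by a quantity of bounded mean. See Appendix D.

**Proposition 10 (Latency without faults).** In the setting of (b), $\mathbb E^{\lambda,\delta}\tau(R(\varepsilon))\le(1+o(1))L/J(\lambda,\gamma)$, uniformly in $S$.

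The prior puts positive mass near the maximiser of (3). See Appendix E. ∎

### D. Stronger adversaries

**Corollary 11.** Add $\log((t+1)(t+2))$ to the threshold at time $t$.

1. Theorem 7 holds even if the adversary knows $H$ and $A$ in advance, with $L/D+C\log L$ as the upper bound in (a).
2. Suppose, in addition, that a point of $A$ may be used for many blocks, provided that mining times increase strictly along each chain. This is the Poisson model of proof of stake. With $\pi$ concentrated at $(\theta_0,0)$, safety and part (a) hold with the same upper bound.

*Proof.* See Appendix F. ∎

## VI. Numerical illustration

Take $\Delta=0$ and $h+a=1$. Optimising over $x$ in Corollary 6 gives
$$T\ge\frac{(1-o(1))L}{(\sqrt h-\sqrt a)^2},\qquad k\ge\frac{(1-o(1))L}{\log(1/(4ha))}.$$
The table lists the coefficient of $L$ in the expected latency. The deadline and depth columns are lower bounds. The optimal columns come from Theorem 7, and the one for $\lambda=h$ is also the worst-case value.

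| $a$ | Deadline | Depth, $\lambda=h$ | Optimal, $\lambda=h$ | Depth, $\lambda=1$ | Optimal, $\lambda=1$ |
|---|---|---|---|---|---|
| 0.10 | 2.50 | 1.09 | 0.85 | 0.98 | 0.71 |
| 0.25 | 7.46 | 4.63 | 3.09 | 3.48 | 1.57 |
| 0.40 | 49.5 | 40.8 | 23.1 | 24.5 | 3.22 |
| 0.45 | 199.5 | 180.9 | 96.4 | 99.5 | 5.58 |

We note the following.

- As $a\uparrow1/2$, the worst-case gain over both standard rules tends to a factor of $2$.
- When all mining is public, the optimal coefficient is of order $(h-a)^{-1}$. The standard rules need order $(h-a)^{-2}$.
- The gain requires knowledge of the absolute rates. Suppose a rule must also be safe for the rates $(2\lambda h,2\lambda a)$. Proposition 3 with $S=0$ and $x=y=\lambda$ then gives $I=\lambda\log(1/(4ha))$, which is the depth-rule value.
- These are slopes as $\varepsilon\to0$. We have not optimised the additive constants, and we make no claim for any particular moderate $\varepsilon$.

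## Appendix A. Proof of Proposition 3

Put $T=L/(I+\eta)$, and consider the following adversary.

1. Up to time $0$, it produces $\mathcal E(\lambda,\delta)$.
2. During $(0,T]$, it keeps all delays equal to $\delta$. At each point of $A$, with probability $(\lambda-x)/z$, it mines and sends a block exactly as an honest miner would. Otherwise it extends a hidden chain that omits tx and starts at a highest block mined by time $0$.
3. After $T$, it delays new honest blocks by $\Delta$ and uses every point of $A$ for the hidden chain. It builds cycles from $T$, and releases the hidden chain to everyone at the first cycle end at which that chain is strictly highest.

If $\tau\le T$ and the chain is released, there is a violation.

Let $\mathbb Q$ be the law obtained by changing the rates of $H$ and $A$ on $(0,T]$ to $x$ and $z$. Under $\mathbb Q$, the public and hidden blocks in $(0,T]$ form independent Poisson processes of rates $\lambda$ and $y$. So the client's record up to $T$ has the same law as in $\mathcal E(\lambda,\delta)$.

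Let $G_T$ be the greatest public height at $T$ minus the height of the hidden chain. The public height has grown since time $0$ by at most the number of $(\lambda,\delta)$-pacers built from $0$. By the law of large numbers, with $\mathbb Q$-probability $1-o(1)$, uniformly in $S$,
$$\log\frac{d\mathbb Q}{d\mathbb P}\le\Big(d(x\|h)+d(z\|a)+\frac\eta4\Big)T,\qquad \theta^*G_T\le\Big(\theta^*(\gamma-y)+\frac\eta4\Big)T.$$

In phase 3, a miner in cycle $k$ has seen no block of that cycle. By induction, the honest blocks mined by $v_k$ exceed the public height at $T$ by at most $k$. The hidden chain is therefore released if $\sup_kX_k\ge G_T+1$. This walk is independent of the past, so Lemma 1 gives
$$\varepsilon\ge c_0e^{-\theta^*}e^{-(I+\eta/2)T}\big(\mathbb P^{\lambda,\delta}(\tau\le T)-o(1)\big).$$
Since $\varepsilon e^{(I+\eta/2)T}=e^{-\eta T/2}\to0$, the claim follows. ∎

## Appendix B. Proof of Proposition 5

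We may assume that $L$ is large. Work in $\mathcal E(h,\Delta)$, and put
$$Y(t)=\theta_0N(0,t]-\psi(\theta_0)t.\tag{6}$$

Fix an integer $t\ge1$. While producing this network, an adversary can use all points of $A$ in $(0,t]$ for a hidden chain as in Appendix A, and release it at time $t$. This causes a violation if $\tau<t$ and $A(0,t]=n_t:=N(0,t]+1$. The process $A$ is independent of $N$ and of the client's record before $t$. Hence
$$\mathbb E[\mathbf 1\{\tau<t\}\,p_t]\le\varepsilon,\qquad p_t:=e^{-at}(at)^{n_t}/n_t!.\tag{7}$$

We have $n!\le e\sqrt n(n/e)^n$, as well as $d(u\|a)=\theta_0u-\psi(\theta_0)+d(u\|g)$ and $d(u\|g)\le(u-g)^2/g$. These give
$$-\log p_t\le Y(t)+\theta_0+\frac{(n_t-gt)^2}{gt}+1+\frac12\log n_t.\tag{8}$$

Let $t_0=\lceil L/(2D)\rceil$ and $t_1=\lceil2L/D\rceil$. With probability $1-O(L^{-2})$, the following hold for all integers $t\in[t_0,t_1]$.

- $|N(0,t]-gt|=O(\sqrt{L\log L})$, by Bernstein's inequality for sums of cycle lengths.
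- If $\tau<t$, then $p_t\le\varepsilon L^3$, by (7) and Markov's inequality.

On this event, (8) shows that $Y(t)\ge L-O(\log L)$ for every such $t$ with $t>\tau$. Also $Y(t_0)<0.6L$ and $Y(t_1)\ge L$. Thus $\tau\ge t_0$, and the bounded stopping time $\sigma=\min(\lfloor\tau\rfloor+1,t_1)$ satisfies $Y(\sigma)\ge L-O(\log L)$. Off this event, $Y(\sigma)\ge-\psi(\theta_0)t_1$. Therefore $\mathbb EY(\sigma)\ge L-O(\log L)$.

Pacers arrive with intensity $h$ outside the intervals $(u_k,v_k]$ and with intensity $0$ inside them. These intervals cover at least $\Delta(N(0,\sigma]-1)$ of $(0,\sigma]$. Optional stopping gives
$$\mathbb EN(0,\sigma]\le h\,\mathbb E\big[\sigma-\Delta(N(0,\sigma]-1)\big],$$
so $\mathbb EN(0,\sigma]\le g\,\mathbb E\sigma+1$. Hence $\mathbb EY(\sigma)\le D\,\mathbb E\sigma+\theta_0$. Since $\tau\ge\sigma-1$, the result follows. ∎

## Appendix C. Proof of Proposition 8

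**A martingale.** For $j\in\mathbb Z$ and $(\theta,\varphi)\in\mathcal K$, let $M_j(t;\theta,\varphi)$ be the likelihood ratio, up to time $t\ge0$, of the following change of rates:

- $H$ has rate $he^\varphi$ after time $0$;
- $A$ has rate $ae^\varphi$ on $(0,j^+]$ and rate $ae^\theta$ after time $j$.

For $t\ge j$ this is
$$M_j(t;\theta,\varphi)=\exp\{\varphi H(0,t]+\varphi A(0,j^+]+\theta A(j,t]-c_j(t;\theta,\varphi)\}.$$
The mixture $M(t)=\sum_jw_j\int M_j(t;\theta,\varphi)\,d\pi$ is a nonnegative martingale with mean at most $1$. This holds in the filtration of the whole execution, whatever the adversary does.

**The future.** Build cycles from $\tau$, and let
$$F_\tau=1+\sup_{k\ge1}X_k=\sup_{k\ge0}\big(A(\tau,v_{k+1}]-k\big)\ge0.$$
On $\{\tau<\infty\}$, this variable is independent of the history up to $\tau$.

**Locating the fork.** Suppose there is a violation. Then for some $t'\ge\tau-\Delta$ there is a $t'$-credible chain $\mathcal C$ without $B$. Let $b$ be its last honest block.

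If $b$ is not the genesis and was mined at a time $s\ge\tau-\Delta$, replace $t'$ by $s$ and $\mathcal C$ by the parent chain of $b$. The chain gets shorter each time, so this process ends. We may therefore assume that $b$ is the genesis or was mined before $\tau-\Delta$.

Then $b$ is in the client's view at time $\tau$ and lies outside the subtree of $B$. It was mined no earlier than $j=\lfloor r_b-\Delta\rfloor$.

**Counting blocks.** Let $n$ be the number of blocks of $\mathcal C$ after $b$ that were mined by time $\tau$. Let $k\ge0$ be the least index with $t'\le v_{k+1}$. By (2) and Lemma 2, the height of $\mathcal C$ is at least $\ell(\tau-2\Delta)+k$. At most $k+F_\tau$ of its blocks were mined after $\tau$. Therefore
$$n+F_\tau\ge U.$$

The $n$ blocks are adversarial and were mined in $(j,\tau]$. The $V$ blocks in the subtree of $B$ were mined in $(0,\tau]$ and are distinct from them. Since $\theta\ge\varphi\ge0$,
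$$\theta n+\varphi V\le\varphi H(0,\tau]+\varphi A(0,j^+]+\theta A(j,\tau].$$
Substituting the last two inequalities into (5) gives
$$e^{Z_{B,b}(\tau)}\le e^{\theta^*F_\tau}M(\tau).\tag{9}$$

**Conclusion.** The left side of (9) is at least $e^{\theta^*}/\varepsilon$. So a violation implies
$$\sup_{k\ge1}e^{\theta^*X_k}\ge\frac1{\varepsilon M(\tau)}.$$
By Lemma 1, this has conditional probability at most $\varepsilon M(\tau)$. Optional stopping gives $\mathbb E[\mathbf 1\{\tau<\infty\}M(\tau)]\le1$, which completes the proof. ∎

## Appendix D. Proof of Proposition 9

In this appendix, cycles are built from time $0$. Let
$$K=\sup_{s\le0}\big(A(s,0]-N(s,0]\big)\ge0.$$
By (T) and $a<g$, this variable has an exponential tail. It is independent of the cycles.

### A. A block that all later honest blocks extend

**Lemma 12.** There is an index $\nu$, determined by $H$ and $A$ and with all moments finite, with the following property. For every $S$ and every adversary, each honest block mined after $u_\nu$ descends from the block mined at $u_\nu$.

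*Proof.* Call a cycle *clean* if its pacer is the only point of $H$ or $A$ in it. Call $k\ge5$ *good* if:

1. cycles $k-4,\dots,k+4$ are clean;
2. $X_{k-5}\le X_i$ for $0\le i\le k-5$, and $X_{k-5}\le-K$;
3. $X_i\le X_{k+4}$ for all $i\ge k+4$.

Let $\nu$ be the first good index.

*Consequence of goodness.* Let $k$ be good. By condition 2, $A-N$ is at most $1$ on every interval $(s,v_{k-5}]$. By condition 3, it is at most $1$ on every interval $(v_{k+4},t]$. In each case the $1$ accounts for an incomplete cycle.

Suppose that $s<u_k<t$ and $A(s,t]>0$. Then $(s,t]$ extends beyond the clean stretch on at least one side, so it contains at least five of that stretch's pacers. Thus, whenever $s<u_k<t$,
$$A(s,t]=0\quad\text{or}\quad A(s,t]\le N(s,t]-3.\tag{10}$$

Let $\beta$ be the block mined at $u_k$. No other honest block is mined within $\Delta$ of it. Suppose some later honest block does not descend from $\beta$. Take the first such block, mined at time $t>u_k+\Delta$. The last honest block on its parent chain was mined at some time $s<u_k-\Delta$. That chain is $t$-credible, so Lemma 2 gives
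$$A(s,t]\ge\max\{1,\,N(s,t]-2\}.$$
This contradicts (10).

*Moments.* Fix $n\ge6$, and consider $k=3n,6n,\dots,3n^2$. Call $k$ *locally good* if condition 1 holds and the comparisons with $X_i$ in conditions 2 and 3 hold for $|i-k|\le n$. These $n$ events are independent. By Lemma 1, each has probability at least
$$p=\mathbb P(\text{clean})^9(1-e^{-\theta^*})^2>0.$$

Suppose $k$ is locally good but not good. Then either $K>-X_{k-5}$, or $X$ increases over a run of more than $n-5$ cycles adjacent to the clean stretch. The walk has negative drift, so the Chernoff bound makes this exponentially unlikely in $n$. Hence
$$\mathbb P(\nu>3n^2)\le(1-p)^n+C'ne^{-c'n}$$
for some constants $C',c'>0$. ∎

### B. A lower bound on the statistic

Put $\zeta=u_\nu$. Its mean is finite, by the Cauchy–Schwarz inequality applied to each cycle length. Let $B$ be the block including tx on the chain of the block mined at $\zeta$.

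Fix an integer $t>\zeta+3\Delta$, so that $B$ is in the client's view. Take $b$ in that view and outside the subtree of $B$, and write $r=r_b$.

If $r\le0$, then (2) and Lemma 2 give
$$U\ge N(0,t]+N(r,0]-4.$$
If $r>0$, the last honest block on the chain of $b$ was mined at some time $s<\zeta$. Then
$$U\ge N(s,t]-4-A(s,r]\ge N(0,t]-4-\nu-K-A(0,r].$$

We also have $j\ge r-\Delta-1$ and $-\log w_j\le q(r):=\log(3(2+\Delta+|r|)^2)$. Keep only the atom of $\pi$ in (5), and write $\psi_0=\psi(\theta_0)$. With $Y$ as in (6),
$$\min_bZ_{B,b}(t)\ge Y(t)-\Xi,\tag{11}$$
where
$$\begin{aligned}\Xi={}&\log2+\psi_0(\Delta+1)+\theta_0(4+\nu+K)\\&+\sup_{r>0}\big[\theta_0A(0,r]-\psi_0r+q(r)\big]+\sup_{r\le0}\big[\psi_0|r|-\theta_0N(r,0]+q(r)\big].\end{aligned}$$
Since $a\theta_0<\psi_0<g\theta_0$, (T) shows that $\mathbb E\Xi<\infty$. The variable $\Xi$ does not depend on $S$, $\varepsilon$ or the adversary.

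### C. The crossing time

The sequence $Y(v_k)$ is a random walk with increments at most $\theta_0$ and of mean $D/g$. Let $\sigma$ be the first $k$ with $Y(v_k)\ge L$. Wald's identity, applied to this walk and to the cycle lengths, gives
$$\mathbb Ev_\sigma\le(L+\theta_0)/D.$$

The cycles after $v_\sigma$ are again i.i.d., and $Y$ has drift $D$. So (T) gives
$$Y(v_\sigma+u)\ge L+Du/2-\Xi'\qquad\text{for all }u\ge0,$$
where $\Xi'\ge0$ has a finite mean that does not depend on $L$. Combining this with (11),
$$\tau\le v_\sigma+\frac2D(\Xi+\Xi'+\theta^*)+\zeta+3\Delta+1.$$
Taking expectations proves the proposition. ∎

## Appendix E. Proof of Proposition 10

Let $\Lambda$ be the rate-$\lambda$ process of blocks. Define $N'$ from $(\Lambda,\delta)$ as $N$ was defined from $(H,\Delta)$. Lemma 2 holds in $\mathcal E(\lambda,\delta)$ with $N'$ and $\delta$.

Let $B$ be the first main-chain block mined after time $0$. Let $\zeta'$ be $\delta$ plus the first point of $\Lambda$ after $\delta$. Then $B$ includes tx, and every block mined after $\zeta'$ descends from it. Every $b$ outside the subtree of $B$ therefore has $r=r_b\le\zeta'+\Delta$. For $t>\zeta'+4\Delta$,
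$$U\ge N'(r,t-2\Delta]-2,\qquad V\ge\Lambda(\zeta',t-\delta].$$
Since $\varphi\le\theta$, we also have
$$c_j(t;\theta,\varphi)\le t\big[\psi(\theta)+h(e^\varphi-1)\big]+\psi(\theta)\max(-j,0).$$

Fix $0<\eta<J/2$. Choose a set $O\subset\mathcal K$ of positive area on which $f\ge J-\eta$ and $\theta\ge\theta_1>0$. We claim that on $O$,
$$\theta U+\varphi V-c_j+\log w_j\ge\theta N'(0,t-2\Delta]+\varphi\Lambda(0,t-\delta]-t\big[\psi(\theta)+h(e^\varphi-1)\big]-\Xi_1.$$
Here $\Xi_1$ has finite mean and does not depend on $b$, $t$, $\theta$, $\varphi$ or $S$.

For $r>0$, the loss is at most
$$\theta^*\big(2\Lambda(0,\zeta'+\Delta]+2\big)+\psi(\theta^*)(\Delta+1)+q(\zeta'+\Delta).$$
For $r\le0$, Lemma 1 bounds the additional loss by
$$\theta^*\sup_{r\le0}\big[g_1|r|-N'(r,0]+q(r)/\theta_1\big].$$
This has finite mean by (T), because $g_1<g\le\gamma$. The claim follows.

Apply (T) to $N'$ and $\Lambda$, and integrate over $O$. For $t>\zeta'+4\Delta$, this gives
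$$\min_bZ_{B,b}(t)\ge(J-2\eta)t-\Xi_2,$$
where $\Xi_2$ has a finite mean that does not depend on $S$ or $\varepsilon$. Thus $\mathbb E^{\lambda,\delta}\tau\le L/(J-2\eta)+O(1)$. Let $\varepsilon\to0$ and then $\eta\to0$. ∎

## Appendix F. Proof of Corollary 11

The lower bounds persist, because the adversary is stronger.

Inequality (9) holds path by path. For each fixed integer $t$, the variables $F_t$ and $M(t)$ are independent functions of $H$ and $A$ alone. A violation with $\tau=t$ implies
$$e^{\theta^*F_t}M(t)\ge e^{\theta^*}(t+1)(t+2)/\varepsilon.$$
This event has probability at most $\varepsilon/((t+1)(t+2))$. Summing over $t\ge0$ proves safety.

In Appendices C and D, the restriction to one block per point of $A$, across different chains, was used only to add the count $V$ to the count $n$. That step is unnecessary when $\varphi=0$.

The lower bounds on the statistic in Appendices D and E also hold path by path. In Appendix E, the extra threshold term is absorbed by a further $\eta t$. In Appendix D, at time $t=v_\sigma+u$, it is at most
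$$2\log(v_\sigma+2)+2\log(1+u).$$
The first term has mean $O(\log L)$ by Jensen's inequality. The second is at most $Du/4+O(1)$ and is absorbed by the drift. ∎
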